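\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Race}{\textsc{Race}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\rord}{r_{\mathrm{ord}}}
\newcommand{\rsp}{r_{\mathrm{sp}}}

\title{Two-Player Races are (Almost Always) Hard:\\ A Complete Classification of Tunnel Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of two-player motion planning for every finite
set of tunnel gadgets, the standard abstraction of the doors, bridges and
turnstiles of video games. The problem is always in NL, PSPACE-complete, or
EXPTIME-complete, and the case that applies can be read off the gadgets in
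polynomial time. The gadgets need not be deterministic, reversible or acyclic.
In particular, races through 1-toggles are EXPTIME-complete, which completes
the two-player classification begun by Demaine, Hendrickson and Lynch.
\end{abstract}

\section{Introduction}

Hardness proofs for video games are assembled from small pieces of level
called gadgets. Aloupis, Demaine, Guo and Viglietta~\cite{ADGV} showed that one
short list of gadgets serves for many Nintendo games, and that a reusable door
and a crossover are enough for PSPACE-hardness. Their frameworks raise a
question that does not depend on any one game: exactly which gadgets make play
hard? This question was formalized in~\cite{DGLR}, and Demaine, Hendrickson and
Lynch~\cite{DHL} extended it to two players racing through a common level.

For races, \cite{DHL} treats two families of tunnel gadgets. If the state graph
of the gadget is acyclic and has a transition, the race is PSPACE-complete. If
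the gadget is reversible and deterministic, and crossing one tunnel can affect
whether another is open, the race is EXPTIME-complete. That paper leaves open
whether a weaker condition suffices. The simplest open case is the
\emph{1-toggle}, a one-way tunnel that reverses whenever it is crossed. We know
of no later solution to this case, and of no classification outside these two
families. Here we classify all finite sets of tunnel gadgets.

\paragraph{Game model.}
A \emph{gadget} has finitely many states and finitely many locations, and the
locations are paired into \emph{tunnels}. A \emph{traversal} $\tau$ is a tunnel
with a direction. It leads from location $\tau^-$ to location $\tau^+$, and
$\bar\tau$ denotes the opposite traversal. The gadget is specified by a set of
\emph{transitions} $q\tr\tau q'$. If several transitions share $q$ and $\tau$,
the player chooses among them. We write $E(q)$ for the set of traversals that
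are \emph{open} in state $q$, that is, that have a transition from $q$.

A \emph{level} over a finite set $\G$ of gadgets consists of copies of gadgets
in $\G$, each with an initial state, and a partition of their locations into
\emph{rooms}. (Rooms are the components of the connection graph of~\cite{DHL}.)
White and Black each have a robot, a start room, and a goal room, $t_W$ and $t_B$
respectively. Neither starts at its own goal. The players see everything and
alternate, White first. A move either performs one transition that starts in
the robot's room, or passes. Robots do not obstruct each other. The first robot
to reach its own goal wins. The problem $\Race(\G)$ asks whether White has a
forced win, so an endless play counts against White.

\paragraph{The classification.}
Call a gadget \emph{interactive} if it has one of the following.
\begin{itemize}
\item A \emph{closing}: a transition $q\tr\sigma q'$ and a traversal
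$\tau\in E(q)\setminus E(q')$, possibly in the same tunnel as $\sigma$.
\item A \emph{distant opening}: a transition $q\tr\sigma q'$ and a traversal
$\tau\in E(q')\setminus E(q)$ in a different tunnel from $\sigma$.
\item A \emph{forced opening}: a state $q$ and a traversal $\sigma\in E(q)$ such
that $\bar\sigma\notin E(q)$, but $\bar\sigma\in E(q')$ for every transition
$q\tr\sigma q'$.
\end{itemize}
\emph{Bisimilarity} $\sim$ is the largest equivalence on states such that
$q\sim s$ and $q\tr\tau q'$ imply $s\tr\tau s'$ for some $s'\sim q'$. Call a
gadget \emph{recurrent} if it has two states that are reachable from each other
and are not bisimilar. Both properties can be tested in polynomial time, the
second by partition refinement~\cite{KS}.

\begin{theorem}\label{t:main}
Let $\G$ be any finite set of tunnel gadgets.
\begin{enumerate}
\item If no gadget in $\G$ is interactive, then $\Race(\G)$ is in NL.
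\item If some gadget is interactive and none is recurrent, then $\Race(\G)$ is
PSPACE-complete.
\item If some gadget is interactive and some gadget is recurrent, then
$\Race(\G)$ is EXPTIME-complete.
\end{enumerate}
\end{theorem}

A gadget is \emph{reversible} if $q\tr\tau q'$ implies $q'\tr{\bar\tau}q$.

\begin{corollary}\label{c:rev}
For any finite set of reversible tunnel gadgets, the race is EXPTIME-complete
if some transition changes the set of open traversals, and is in NL otherwise.
In particular, the race with 1-toggles is EXPTIME-complete.
\end{corollary}

Table~\ref{tab} applies the theorem to familiar mechanics.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Mechanic & Race\\
\hline
Fixed corridors and one-way drops & in NL\\
One-way door that the player crossing it may make two-way & in NL\\
One-way door that becomes two-way once crossed & PSPACE-complete\\
Bridge that the player crossing it may demolish & PSPACE-complete\\
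Door opened for good by crossing another tunnel & PSPACE-complete\\
1-toggle & EXPTIME-complete\\
Door gadget of~\cite{ADGV} & EXPTIME-complete\\
\hline
\end{tabular}
\caption{Some cases of Theorem~\ref{t:main}.}\label{tab}
\end{table}

The difficulty is that a gadget such as the 1-toggle has no separate tunnels
for the two players. Any passage meant for one robot can be taken by the other,
and any step may be retractable. We therefore build a \emph{referee}, which
enforces rules about where the two robots may stand by letting the opponent of
a rule-breaker win a race. Punishing deviations by races is an old idea in
hardness proofs for games, and races against a timer appear in~\cite{DHL}. One
of our punishments adapts the shadowing strategy from cops and
robbers~\cite{AF}. Our memory test is a variant of the game behind the
Hennessy--Milner characterization of bisimilarity~\cite{HM}.

\paragraph{Membership in NL.}
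Suppose no gadget is interactive. Then no traversal ever closes, and performing
$\sigma$ can open only $\bar\sigma$. Moreover, every open traversal can be
performed \emph{quietly}, without opening anything. Let $\Gamma$ be the digraph
on rooms formed by the initially open traversals. Let $\omega$ and $\beta$ be
the distances in $\Gamma$ from White's and Black's starts to their goals.

If one player always moves quietly, each newly opened traversal leads to a room
that the other has already visited. After $k$ moves, that other player is thus
within distance $k$ of its start in $\Gamma$. So if $\omega<\infty$ and
$\omega\le\beta$, White wins by quietly following a shortest path. Otherwise
Black prevents this by doing the same, or by passing forever if
$\omega=\beta=\infty$. The condition is decidable in NL, because NL is closed
under complement~\cite{Imm,Sze}.

\paragraph{Membership in PSPACE and EXPTIME.}
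A level has exponentially many configurations, so backward induction puts every
race in EXPTIME.

Suppose no gadget is recurrent. Merging bisimilar states does not change the
winner, since the merged and unmerged levels can copy each other's moves. After
merging, the state graphs have no cycles other than loops. Indeed, a cycle
through several classes could be followed forever in the original gadget, and
some state would repeat after a whole number of turns around it. That would
make the gadget recurrent.

Hence only polynomially many moves of any play change a state. For a fixed
vector of states, we compute the winner of every pair of rooms and choice of
turn as follows. Evaluate the state-changing moves recursively, and then solve
the remaining reachability game, which has polynomial size. The recursion has
polynomial depth and uses polynomial space per call, so the race is in PSPACE.

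\paragraph{Organization.}
Section~\ref{s:frame} gives a framework that reduces both hardness claims to the
construction of one component, the Finish gadget. Section~\ref{s:close} builds
this component from a closing. Section~\ref{s:open} builds it from either kind
of opening and concludes the proof.

\section{Framework for Races}\label{s:frame}

We start from a game on bits. We play it in an arena with rules, and then remove
the need for rules by adding the referee. Throughout we use the constants
\[
D=200,\qquad L=4000,\qquad N=10^6 .
\]
Two rooms are \emph{adjacent} if a tunnel joins them, whether or not it is open.
Distances refer to this undirected graph, so they bound travel times from
below. Locations that we do not mention are placed in rooms of their own and
cannot be reached.

\paragraph{Road.}
Fix any transition $q\tr\tau q'$ of a gadget in $\G$. A \emph{road} of length
$k$ from one room to another is a path with $k-1$ new inner rooms. Each step
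consists of $10N$ parallel copies of the gadget in state $q$, with $\tau$
pointing forward. A road can be walked forward as long as fewer than $10N$
moves have been made on it. It may or may not be possible to walk it backward,
and our proofs allow for both.

\subsection{Programs}

A \emph{program} has bits $x_1,\dots,x_n$, initially $0$, and a directed graph
whose arcs join \emph{White nodes} to \emph{Black nodes} and vice versa. A token
starts at an unlabeled White node, and the owner of the current node chooses
the next one. A White node may have one of two labels.
\begin{itemize}
\item At $\mathrm{write}(j,\beta)$, bit $x_j$ is set to $\beta$ before White
chooses.
\item At $\mathrm{test}(j,\beta)$, which has no successors, White wins if
$x_j=\beta$ and loses otherwise.
\end{itemize}
At any other node without successors, the owner loses. White loses every
endless play.

We assume that the graph has no directed cycle of length two, which can be
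arranged by subdividing arcs. We also assume that every successor of a
$\mathrm{write}(j,\beta)$ node has a $\mathrm{test}(j,\beta)$ node among its
successors. Adding these options does not change the winner, because such a test
always succeeds. A program is \emph{bounded} if it is acyclic and no path
writes the same bit twice.

\begin{lemma}\label{l:prog}
Deciding whether White wins a program is EXPTIME-hard. It is PSPACE-hard for
bounded programs.
\end{lemma}
\begin{proof}
EXPTIME equals alternating polynomial space~\cite{CKS}. Given a machine and an
input, keep a binary tape in the bits, and keep the state and head position in
the node. Begin by writing the input. White makes the existential choices and
Black the universal ones. To read $x_j$, White announces a value $\beta$, and
Black either moves to $\mathrm{test}(j,\beta)$ or continues with that value. A
false announcement loses, and so does challenging a true one. Acceptance is a
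Black node without successors, and rejection is an unlabeled White node without
successors.

For bounded programs, reduce from true quantified CNF formulas, which is
PSPACE-complete~\cite{SM}. The players choose the values of their variables in
order, and each value is written once. Then Black chooses a clause and White
chooses a literal in it, which is tested.
\end{proof}

\subsection{The Arena}

An \emph{arena} is a level without goals, together with two sets of
\emph{legal} pairs $(w,b)$ of rooms: one for when White is to move, and one for
when Black is to move. Here $w$ is White's room and $b$ is Black's. A move is
legal if the resulting pair is legal for the next turn. In the \emph{arena game},
the first player to make an illegal move loses, and White loses every endless
play.

We build the arena from roads and from a gadget $G\in\G$ with a walk
\[
q_0\tr{\sigma_1}q_1\tr{\sigma_2}\cdots\tr{\sigma_m}q_m,\qquad q_0\not\sim q_1 .
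\]
For bounded programs we take $m=1$. For general programs we require $q_m=q_0$,
and we repeat the walk periodically. A recurrent gadget has such a closed walk,
because some transition inside a strongly connected component joins two
non-bisimilar states.

White has a hub room $h_W$ and Black has a hub room $h_B$. For the next two
constructions, call one end of each tunnel of $G$ its left end and the other its
right end.

\paragraph{Cable.}
A cable consists of $2L+1$ copies of $G$ in state $q_0$, joined in series. For
each tunnel, the right end in one copy shares a new room with the left end in the
next copy. The left end in the first copy and the right end in the last copy lie
in $h_W$. Each traversal $\tau$ thus defines a \emph{route}
\[
h_W=\rho_0,\ \rho_1,\ \dots,\ \rho_{2L},\ \rho_{2L+1}=h_W
\]
that performs $\tau$ once in every copy. The route $\bar\rho$ of $\bar\tau$
visits the same rooms in reverse. If all copies are in state $q_i$, then one lap
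along the route of $\sigma_{i+1}$ can take them all to $q_{i+1}$.

We use one cable for each Black node and one for each bit. The middle copy in
the cable of $x_j$ is \emph{cell $j$}. It represents the value $\beta$ when its
state is bisimilar to $q_\beta$.

\paragraph{Link.}
A link between two rooms consists of two copies of $G$ in state $q_0$. One copy
has all its left ends in the first room and all its right ends in the second.
The other copy is placed the opposite way. If both are in state $q_i$, then
$\sigma_{i+1}$ leads across the link in one copy and back in the other. So a
robot can make a round trip from either side and leave both copies in state
$q_{i+1}$. A link therefore supports one round trip in the bounded case, and any
number in the general case.

\paragraph{Leg.}
A leg $\lambda$ is a path $h_B,\lambda_1,\lambda_2$ of two links. We call
$\lambda_2$ its \emph{tip}. For each Black node $v$, each route $\rho$ of its
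cable, and each successor $u$ of $v$, there is a leg $\lambda(\rho,u)$, which
\emph{holds} $u$. One more leg holds the start node. Play begins with White at
$h_W$ and Black at the tip of that leg, and this pair is legal.

\paragraph{Moving the token.}
Let $\rho$ be a route of a Black node $v$. Let $\mu$ be a leg that holds a
predecessor of $v$, and let $\lambda=\lambda(\rho,u)$. The following pairs are
legal.
\[
\begin{array}{l|ccccl}
\text{White to move} & (h_W,\mu_2) & (\rho_1,\mu_1) & (\rho_2,h_B)
 & (\rho_3,\lambda_1) & (\rho_i,\lambda_2),\ \ 4\le i\le 2L+1\\[2pt]
\text{Black to move} & (\rho_1,\mu_2) & (\rho_2,\mu_1) & (\rho_3,h_B)
 & (\rho_4,\lambda_1) & (\rho_i,\lambda_2),\ \ 5\le i\le 2L+1
\end{array}
\]
If $v$ has no successor, only the first three columns apply. Thus White chooses
$v$ by entering its cable, and Black chooses $u$ by entering a leg. In addition,
if $\lambda$ holds $\mathrm{write}(j,\beta)$, then $(x,\lambda_2)$ is legal on
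both turns for every room $x$ of the cable of $x_j$, including $h_W$.

We check that these rules permit nothing unintended. Suppose White has just moved
to $\rho_i$. Since $\rho_i=\bar\rho_{2L+1-i}$, we must consider the pairs listed
for both $\rho$ and $\bar\rho$.
\begin{itemize}
\item If $i\le4$, the pairs listed for $\bar\rho$ put Black at the tip of a leg
$\lambda(\bar\rho,\cdot)$. Black is neither at nor next to such a tip, because
the program has no cycle of length two. So Black's legal replies are exactly
those in the next column.
\item If $i\ge5$, Black is at $\lambda_2$. The room $\lambda_1$ is paired only
with $\rho_3$ and with rooms in the cables of successors of $u$ when White is to
move. So Black must stay. The same holds while White is in the cable of a bit.
\end{itemize}
Now consider White's moves. In the second, third and fourth columns, the only
legal move is one step forward. While Black waits at $\lambda_2$, White may move
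about on the last part of $\rho$, and in the cable of $x_j$ if $u$ writes $x_j$.
White can end this wait only from $h_W$, by entering the cable of a successor of
$u$ or by starting the test described next.

\paragraph{Test.}
Let $\sim_0$ relate all states of $G$. Let $q\sim_{k+1}s$ if every transition
from either state is matched by a transition from the other, with the same
traversal and with $\sim_k$-related results. When $k$ is the number of states,
$\sim_k$ is bisimilarity.

We examine a cell with the following game. A position is a \emph{claim}
$(P,s,k)$ by player $P$ that the current state $q$ of the cell satisfies
$q\sim_k s$. If $k=0$, then $P$ wins. Otherwise the opponent $P'$ selects one of
the following.
\begin{enumerate}
\item A transition $s\tr\tau s'$. Then $P$ must perform $\tau$ in the cell, and
the new claim is $(P,s',k-1)$.
\item A traversal $\tau$ and a state $s'$ such that no transition $s\tr\tau s''$
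has $s''\sim_{k-1}s'$. Then $P'$ must perform $\tau$ in the cell, and the new
claim is $(P',s',k-1)$.
\end{enumerate}
A player who cannot select, or cannot perform the required traversal, loses.

By induction on $k$, the claimant wins exactly when the claim is true. If
$q\sim_k s$, then $P$ can answer (1) with a true claim, and every way of carrying
out (2) leaves $P'$ with a false one. If $q\not\sim_k s$, some transition from
$s$ or from $q$ is unmatched. Then $P'$ wins by selecting it in (1), or by
selecting its traversal and result in (2) and performing it.

For each leg $\lambda$ that holds $\mathrm{test}(j,\beta)$, we take White's claim
that cell $j$ is bisimilar to $q_\beta$. We unfold this game into a tree of
constant size, and lay the tree out with new rooms and roads, starting from
$(h_W,\lambda_2)$.
\begin{itemize}
\item For a selection by White, White steps into one of several new rooms, and
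Black steps into a matching new room. For a selection by Black, White steps into
a single new room, and Black into one of several. A position lost by $P$ is a
selection by $P$ with no options.
\item A demand that $P$ perform $\tau$ is an \emph{errand} of $2L+1$ rounds.
Player $P$ walks a new road of length $L$ to the room of $\tau^-$ in the cell,
crosses the cell, and walks a new road of length $L$ from the room of $\tau^+$ to
a new room. Meanwhile the other robot walks a new road of length $2L+1$, the
\emph{escort}.
\end{itemize}
The pairs that occur in these steps are legal for the corresponding turns. Each
new room of Black occurs in only one legal pair with White to move, and each new
room of White in only one legal pair with Black to move. When a robot is in a
room of the cell, the other robot's place on the escort identifies the step.
Hence the steps described are the only legal moves. In particular, an errand
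performs exactly one transition of the cell, since no other gadget joins the two
rooms concerned.

\begin{lemma}\label{l:arena}
White wins the arena game if and only if White wins the program.
\end{lemma}
\begin{proof}
Suppose White wins the program. White follows a winning strategy and never
delays. To choose a Black node, White makes the next lap of its cable along the
fixed walk. At $\mathrm{write}(j,\beta)$, White makes laps of the cable of $x_j$
until all its copies are in state $q_\beta$. These laps are always possible: the
walk is periodic in the general case, and each cable is needed at most once in
the bounded case. Black's legal moves touch no cable before a test begins. So
the cells hold the bits, and play reaches a true test or a Black node without
successors. In either case White can force Black to run out of legal moves.

Suppose instead that Black has a strategy that prevents White from winning the
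program. Black follows it. Black's links always work, because White cannot
legally touch them, and because each leg is used at most once in the bounded
case. Outside a test, White can touch cell $j$ only at a node
$\mathrm{write}(j,\beta)$. If White leaves that node with the cell not bisimilar
to $q_\beta$, Black chooses the successor $\mathrm{test}(j,\beta)$ and wins.
Otherwise the cells continue to represent the bits, so any test that is reached
is false, and Black wins it. In all other plays Black always has a legal move.
\end{proof}

\paragraph{Geometry.}
Call the rooms that contain locations of cells \emph{shared}. Every other room
of the arena belongs to one player, and no White room is adjacent to a Black
room. Let $d(x)$ be the distance from $x$ to the nearest shared room. The Black
rooms with $d<L$ are the inner rooms of Black's errands. Let
$w_0,\dots,w_{2L+1}$ be White's escort on such an errand. Call $w_i$
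\emph{special} if $L/2\le i\le 3L/2$. All other White rooms, and all shared
rooms, are \emph{ordinary}. Since the robots walk an errand in step, every legal
pair $(w,b)$ has the following properties.
\begin{itemize}
\item[(G1)] $d(w)\ge L$ or $d(b)\ge L$.
\item[(G2)] If $d(b)<L/4$, then every arena room within distance $L/8$ of $w$ is
special.
\item[(G3)] If $w$ is special, then $d(b)\le L/2+1$.
\end{itemize}
Also, every special room has $d\ge L$.

\subsection{The Referee}

The referee needs one component that depends on the gadgets in $\G$.

\paragraph{Finish.}
A Finish gadget has a \emph{core} of constant size, one \emph{White entrance}
$e$, and any number of \emph{Black entrances} $f$. Each entrance has its own road
to the core, of length at least $N-1$. Roads of length at least $N-99$ lead from
the core to $t_W$ and $t_B$. We call all these roads \emph{long}. Every entrance
is at distance at least $2N-100$ from both goals.

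A \emph{run} from an entrance is a walk inside the gadget from that entrance to
the walker's own goal, which visits no other entrance and not the other goal.
Either player may attempt a run from any entrance.

We need an \emph{ordinary} version with running time $\rord=2N$, and a
\emph{special} version with running time $\rsp\in\{2N-20,\,2N+20\}$. Starting
from its initial state, a version with running time $r$ must satisfy the
following.
\begin{itemize}
\item[(F1)] Suppose White is at $e$ and is to move, and Black is outside the
gadget, at none of its entrances, and more than $100$ moves from $e$. Then White
can reach $t_W$ in $r$ moves, before Black completes any run from a Black
entrance of this gadget.
\item[(F2)] Suppose White is at $e$ and is to move, and Black is at a Black
entrance. Then Black can reach $t_B$ within $2N+100$ moves, before White
completes any run from $e$.
\item[(F3)] If White stays out of the core, a run by Black from a Black entrance
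takes more than $\max(\rord,\rsp)$ moves.
\item[(F4)] Suppose the other robot stays out of the core. In the ordinary
version, a run by Black from $e$ takes more than $\rsp$ moves. In the special
version, a run by White from a Black entrance takes at least $2N+2$ moves.
\end{itemize}
Properties (F1) and (F2) say that a single move of lateness decides the race.
Property (F4) deals with the shared rooms, where each robot has access to
passages meant for the other.

\paragraph{Wire.}
To every White or shared room $w$ we attach two \emph{wires}. Each is a road of
length $D$ to the White entrance of its own Finish gadget. The Finish gadget is
special if $w$ is special, and ordinary otherwise. Write $r(w)$ for its running
time.

\paragraph{Shadow.}
Let $H$ be the adjacency graph on the arena rooms, the inner rooms of wires, and
the porches at shared rooms, which are defined below. For every pair $(b,x)$ that
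satisfies the following two conditions, we attach a separate \emph{shadow} to $b$.
\begin{itemize}
\item Some $(w,b)$ is legal with White to move, where $x$ equals $w$ or is
adjacent to $w$ in $H$.
\item The pair $(x,b)$ is not legal with Black to move.
\end{itemize}
In other words, there is one shadow for each illegal position that White can
create. A shadow has $\kappa$ layers, where
\[
\kappa=D+101\ \text{ if } d(b)\ge L,\qquad \kappa=D+201\ \text{ if } d(b)<L .
\]
It has a room $(y,k)$ for each $y\in H$ and $1\le k\le\kappa$, and it has the
following roads.
\begin{itemize}
\item A road of length $1$ leads from $b$ to $(x,1)$, which is the \emph{porch}.
\item A road of length $1$ leads from $(y,k)$ to $(y',k+1)$ whenever $y'$ equals
$y$ or is adjacent to it in $H$.
\item If $y$ is the last inner room of a wire, a road of length $1$ leads from
$(y,k)$ to a new Black entrance of that wire's Finish gadget.
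\item An \emph{exit road} of length $2N-100$ leads from each $(y,\kappa)$ to
$t_B$.
\end{itemize}
This definition is not circular. If $b$ is shared, then by (G1) its partner $w$
is not, so $x$ is not a porch. We can therefore list the porches at shared rooms
first, and then form $H$.

Walking from $b$ through the layers and down an exit road takes at least
\[
K(b)=\kappa+2N-100=
\begin{cases} D+2N+1 & \text{if } d(b)\ge L,\\ D+2N+101 & \text{if } d(b)<L\end{cases}
\]
moves. Walking from $b$ through a shadow to a Black entrance takes at least $D$
moves, because $x$ is at most one step along a wire.

\begin{remark}\label{r:short}
Each punishment below ends within $2N+600$ rounds. In that time no road can be
worn out. Nor can a robot walk the whole length of three long roads, or of an exit
road and a long road. So a robot that reaches its goal either is Black and uses
an exit road, or makes a run without having visited any core before. Until then,
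it can return to the arena from a wire or shadow only at the room where it left.
\end{remark}

\begin{lemma}\label{l:white}
If Black makes the first illegal move, White can win the race.
\end{lemma}
\begin{proof}
Let $(w,b)$ be the legal pair from which Black moved, and count the illegal move
as Black's move~$1$. If Black entered the shadow $(b,x)$, then $x\neq w$, since
$(w,b)$ is legal with Black to move. In that case White picks a wire at $w$ that
does not contain $x$. Otherwise White picks either wire. White walks down the
wire and runs to $t_W$. This takes $A=D+r(w)$ moves, and White's move $A$ comes
before Black's move $A+1$.

We first check that (F1) applies. White reaches $e$ at move $D$, and Black then
makes move $D+1$. To be at a Black entrance of this Finish gadget by then, Black
must be at a room $(y,k)$ by move~$2$, where $y$ is the first inner room of
White's wire. There are two ways this could happen.
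\begin{itemize}
\item Move $1$ enters a shadow $(b,x)$ with $x\in\{w,y\}$. We have excluded this.
\item Move $1$ ends in an arena room $b'$, and move $2$ enters the shadow
$(b',y)$. This shadow exists only if $(w,b')$ is legal with White to move, and
then move $1$ was legal.
\end{itemize}
So Black is late. By (G1), the distance from $b$ to $w$ is at least $L$, so Black
is also more than $100$ moves from $e$. By (F1), White completes the run, and
Black cannot win from a Black entrance of this gadget.

It remains to show that each of Black's other ways to $t_B$ takes more than $A$
moves.

\emph{An exit road.} If $w$ is ordinary, then $K(b')\ge A+1$ for every $b'$. If
$w$ is special, this still holds when $d(b')<L$. By (G3), rooms with $d(b')\ge L$
are then at distance at least $L/2-1$ from $b$, which makes up the difference.

\emph{A Black entrance of another Finish gadget.} Reaching it takes at least $D$
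moves. By (F3), the run takes more than $r(w)$.

\emph{A White entrance, along a wire at some room $w'$.} If $d(b)\ge L/4$ or $w'$
is special, then $w'$ is at distance at least $L/4$ from $b$. Black then needs at
least $L/4+D+2N-100>A$ moves. Otherwise $w'$ is ordinary, and $w$ is special by
(G2). By (F4), Black needs more than $D+\rsp=A$ moves.
\end{proof}

\begin{lemma}\label{l:black}
If White makes the first illegal move, Black can win the race.
\end{lemma}
\begin{proof}
Let $(w,b)$ be the legal pair from which White moved, and count the illegal move
as White's move~$1$. Let $x_k$ be the last room of $H$ that White has occupied
after $k$ moves. Consecutive $x_k$ are equal or adjacent, by
Remark~\ref{r:short}. The shadow $(b,x_1)$ exists; let $\kappa$ be its number of
layers. For $k\le\kappa$, Black answers White's move $k$ by moving to $(x_k,k)$
in this shadow, unless White has just reached a White entrance.

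Suppose White reaches a White entrance $e$ at some move $k\le\kappa$. Then Black
steps to a Black entrance of the same Finish gadget. No core has been touched
yet. By (F2), Black reaches $t_B$ within $2N+100$ further moves, ahead of any run
from $e$. To use any other entrance, White must return along the wire and then
make at least $D$ more moves. White would thus need at least
$2D+2N-100>2N+100$ moves, so Black wins.

Otherwise Black takes an exit road after move $\kappa$, and reaches $t_B$ at move
$K(b)$ without entering any core. We show that White needs more than $K(b)$
moves. Using a White entrance takes at least $(\kappa+1)+(2N-100)=K(b)+1$ moves.
So suppose White uses a Black entrance, reached through a shadow attached to
some room $b'$.
\begin{itemize}
\item If $d(b)<L$, then $d(w)\ge L$ by (G1), so $b'$ is at distance at least $L$
from $w$. If $d(b')\ge L/4$, this distance is at least $L/4$. In both cases White
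needs at least $L/4+D+2N-100>K(b)$ moves.
\item Otherwise $K(b)=D+2N+1$ and $d(b')<L/4$. If the Finish gadget is special,
White needs at least $D+2N+2$ moves by (F4). If it is ordinary, apply (G2) to the
legal pair that gave rise to the shadow. To reach an ordinary room, the first
coordinate of White's position in the shadow must travel at least $L/8-1$ steps
in $H$. So White needs at least $(L/8-1)+D+2N-100>K(b)$ moves.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{t:frame}
Suppose both Finish gadgets can be built from $\G$. If some gadget in $\G$ has a
transition between non-bisimilar states, then $\Race(\G)$ is PSPACE-hard. If some
gadget in $\G$ is recurrent, then $\Race(\G)$ is EXPTIME-hard.
\end{theorem}
\begin{proof}
Given a bounded program or a general program, respectively, build its arena and
attach the referee. This takes polynomial time. Legal play stays in the arena,
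touches no part of the referee, and reaches no goal. By
Lemmas~\ref{l:white} and~\ref{l:black}, the first player to move illegally loses.
So White wins the race exactly when White wins the arena game. Now apply
Lemmas~\ref{l:prog} and~\ref{l:arena}.
\end{proof}

\section{Closing Gadgets}\label{s:close}

Crumbling bridges, doors that can be shut, and 1-toggles all let one robot take a
passage away from the other. In the Finish gadget below, Black arrives just in
time to do so.

\begin{theorem}\label{t:close}
Both Finish gadgets can be built from any gadget with a closing.
\end{theorem}
\begin{proof}
Let $q\tr\sigma q'$ close $\tau$. The core is one copy of the gadget in state $q$.
Each distinct location among $\sigma^-,\sigma^+,\tau^-,\tau^+$ has its own room,
which we name after it. There are only two such rooms if
$\tau\in\{\sigma,\bar\sigma\}$. Set $\rsp=2N+20$. For running time $r$, use the
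following roads.
\[
\begin{array}{c|cccc}
\text{road} & e\to\tau^- & \tau^+\to t_W & f\to\sigma^- & \sigma^+\to t_B\\ \hline
\text{length} & N & r-N-1 & N-1 & N+40
\end{array}
\]

(F1) White reaches $\tau^-$ at move $N$ and performs $\tau$ at move $N+1$. Black
needs one move to reach an entrance $f$ and $N-1$ more to reach the core. So
Black cannot touch the core before its own move $N+1$, which comes after White's.
Coming through $e$ is slower still. White finishes in $r$ moves, while any run by
Black takes more than $2N+20$.

(F2) Black performs the closing transition at move $N$, before White can touch
the core, and reaches $t_B$ at move $2N+40$. A run by White from $e$ enters the
core at $\tau^-$. The only traversal of the core gadget that starts there is
$\tau$, which is now closed. So the run can neither reach $\tau^+$ nor change the
state of the core.

(F3) and (F4) follow from the road lengths. Any run by Black takes at least
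$2N+39$ moves. In the special version, any run by White takes at least
$(N-1)+(N+19)=2N+18$ moves.
\end{proof}

\section{Opening Gadgets}\label{s:open}

We now consider a gadget with no closing, so that an open traversal stays open.
Black cannot block White. Instead, we make White open a shortcut for Black. In
both constructions we set $\rsp=2N-20$, and we use a parameter $z$ equal to $5$
in the ordinary version and $40$ in the special version. In both versions,
\begin{equation}\label{e:z}
2N<r+z+1\le 2N+21 .
\end{equation}

\subsection{Distant Openings}

A typical example is a door that is opened for good by a key lying elsewhere.

\begin{theorem}\label{t:distant}
Both Finish gadgets can be built from any gadget with a distant opening and no
closing.
\end{theorem}
\begin{proof}
Let $q\tr\sigma q'$ open $\tau$. The core has one copy of the gadget in state $q$.
Both ends of $\sigma$ lie in one room $u$, so $\sigma$ acts as a button. The
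locations $\tau^-$ and $\tau^+$ have their own rooms. A road of length $z$, which
is part of the core, leads from $u$ to $\tau^-$. The long roads are as follows.
\[
\begin{array}{c|ccccc}
\text{road} & e\to u & \tau^+\to t_W & f\to\tau^- & \tau^+\to t_B & \tau^-\to t_B\\ \hline
\text{length} & N & r-N-z-2 & N+z+1 & r-N-z-3 & r-N
\end{array}
\]
The room $\tau^+$ cannot be reached until someone spends a move at $u$ to open
$\tau$.

(F1) White walks to $u$, presses the button before Black can get there, walks to
$\tau^-$, crosses, and goes on to $t_W$. This takes $r$ moves. A run by Black from
$f$ takes at least $r-1$ moves, and Black needs one more move to reach $f$. So
White finishes first.

(F2) Black reaches $\tau^-$ at move $N+z+1$. If $\tau$ is open on Black's next
turn, Black crosses and finishes at move $r-1$, whereas White's run takes at
least $r$ moves. Otherwise Black takes the direct road from $\tau^-$ and finishes
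at move $r+z+1$. In this case White has made $N+z+2$ moves without opening $\tau$.
White needs at least $1+z+1+(r-N-z-2)=r-N$ more, and so cannot finish before move
$r+z+2$. The bound on Black's time follows from~\eqref{e:z}.

(F3) Without White's help, Black needs $r+z+1$ moves by the direct road, and at
least $r+2z$ moves by way of the button. Both exceed $2N$, by~\eqref{e:z}.

(F4) In the ordinary version, a run by Black from $e$ takes at least
$N+(r-N-z-3)=2N-8>\rsp$ moves. In the special version, a run by White from $f$
must go to the button and back, and takes at least $r+2z+1=2N+61$ moves.
\end{proof}

\subsection{Forced Openings}

A typical example is a door that can first be opened from only one side, and that
then stays open in both directions.

\begin{theorem}\label{t:forced}
Both Finish gadgets can be built from any gadget with a forced opening and no
closing.
\end{theorem}
\begin{proof}
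Suppose every transition along $\sigma$ from $q$ opens $\bar\sigma$. The core is
one copy of the gadget in state $q$, with rooms $\sigma^-$ and $\sigma^+$. The
long roads are as follows.
\[
\begin{array}{c|ccccc}
\text{road} & e\to\sigma^- & \sigma^+\to t_W & f\to\sigma^+ & \sigma^-\to t_B & \sigma^+\to t_B\\ \hline
\text{length} & N & r-N-1 & N+z+1 & r-N-z-3 & r-N
\end{array}
\]
The traversal $\bar\sigma$ is open exactly when someone has performed $\sigma$.

(F1) White performs $\sigma$ at move $N+1$ and finishes at move $r$. A run by
Black from $f$ takes at least $r-1$ moves, and Black needs one more to reach $f$.

(F2) Black reaches $\sigma^+$ at move $N+z+1$. If $\bar\sigma$ is open on Black's
next turn, Black crosses and finishes at move $r-1$, whereas White's run takes at
least $r$ moves. Otherwise Black takes the direct road from $\sigma^+$ and
finishes at move $r+z+1$. White has then made $N+z+2$ moves without performing
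$\sigma$, and needs at least $r-N$ more. So Black finishes first.

(F3) Without White's help, Black can use only the direct road, which takes
$r+z+1>2N$ moves in all.

(F4) In the ordinary version, a run by Black from $e$ takes at least
$r-z-3=2N-8>\rsp$ moves. In the special version, a run by White from $f$ takes at
least $r+z=2N+20$ moves.
\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bounds were proved in the Introduction. Suppose $\G$ contains an
interactive gadget. If this gadget has a closing, Theorem~\ref{t:close} provides
the Finish gadgets. If not, Theorem~\ref{t:distant} or Theorem~\ref{t:forced}
does. An interactive gadget has a transition that changes the set of open
traversals, and such a transition joins non-bisimilar states. Both hardness
claims now follow from Theorem~\ref{t:frame}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rev}]
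Suppose a transition of a reversible gadget changes the set of open traversals.
Then it or its reverse is a closing. Its two states are reachable from each other
and are not bisimilar, so the gadget is also recurrent. If there is no such
transition, no gadget is interactive.
\end{proof}

\begin{remark}
The hardness in Corollary~\ref{c:rev} does not depend on the right to pass. Add to
every room a copy of the reversible gadget, with all its locations in that room,
in a state that has a transition. This copy always offers a move, and the move
has the same effect as passing.
\end{remark}

\paragraph{Combining gadgets.}
The two conditions in part 3 of Theorem~\ref{t:main} may be met by different
gadgets. Consider a one-way door with a hidden bit that flips at each crossing.
A player who crosses it while the bit is $1$ may instead make it two-way for good.
This gadget is recurrent and not interactive, so its race is in NL. A crumbling
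bridge by itself gives a PSPACE-complete race. Together they give an
EXPTIME-complete one.

\paragraph{Other models.}
The theorem concerns the turn-based model above, in which rooms may be connected
arbitrarily. Applying it to a particular video game requires crossovers and
control of travel times, as well as the gadget itself. We do not classify planar
levels, gadgets whose transitions are not confined to tunnels, or the team games
of~\cite{DHL}.

\end{document}
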